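\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qtr}{\Q^{\mathrm{tr}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rqu}[thm]{Remark}

\begin{document}

\title[Small points over the totally real numbers]{Small points of rational maps in bounded degree over the totally real numbers}
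\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Qb(z)$ have degree at least $2$, and let $\Qtr$ be the field of totally real numbers.
We show that every finite extension of $\Qtr$ has the Bogomolov property for the canonical height $\hh_f$ if and only if some Galois conjugate of $f$ has a Julia set lying in no circle.
In that case, at most $(2D)^\kappa$ points of degree at most $D$ over $\Qtr$ satisfy $\hh_f\leq (2D)^{-\kappa}$, where $\kappa$ depends only on $f$.
We deduce a polynomial bound of Lehmer type, relative to $\Qtr$, for every elliptic curve over $\Qb$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Bogomolov property and totally real numbers}
Let $f\in\Qb(z)$ be a rational map of degree $d\geq 2$, and let $h$ be the absolute logarithmic Weil height.
The canonical height of a point $\alpha\in\PP^1(\Qb)$ is
\[ \hh_f(\alpha)=\lim_{n\to\infty} d^{-n}h(f^n(\alpha)), \]
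where $f^n$ is the $n$-th iterate of $f$.
It differs from $h$ by a bounded function, it satisfies $\hh_f\circ f=d\,\hh_f$, and its zeros are the preperiodic points of $f$ \cite{CallSilverman}.
Moreover, $\hh_{\sigma f}(\sigma\alpha)=\hh_f(\alpha)$ for all $\sigma\in G_\Q=\Gal(\Qb/\Q)$.
We regard $\Qb$ as a subfield of $\C$ and write $J(f)\subset\PP^1(\C)$ for the Julia set of $f$.
A \emph{circle} always means a circle of the Riemann sphere, so that $\PP^1(\R)$ is one.

A field $L\subset\Qb$ has the \emph{Bogomolov property} for $\hh_f$ if the positive values of $\hh_f$ on $\PP^1(L)$ are bounded away from $0$.
Schinzel \cite{Schinzel} proved that the field $\Qtr$ of totally real numbers has this property for $h=\hh_{z^2}$.
Pottmeyer, and independently Fili and Miner, settled the case of an arbitrary map.

\begin{thm}[\cite{Pottmeyer}, see also \cite{FiliMiner}] \label{thm Pott}
The following assertions are equivalent: $\Qtr$ fails to have the Bogomolov property for $\hh_f$; $\Qtr$ contains infinitely many preperiodic points of $f$; $J(\sigma f)\subset\PP^1(\R)$ for all $\sigma\in G_\Q$.
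\end{thm}

The Bogomolov property does not pass to finite extensions.
For $h$, it already fails in $\Qtr(i)$, the union of all CM-fields \cite{AmorosoNuccio}.
Theorem \ref{thm Pott} therefore leaves the following problem.

\begin{prob} \label{prob}
For which $f$ does every finite extension of $\Qtr$ have the Bogomolov property for $\hh_f$? How does the gap depend on the degree of the extension?
\end{prob}

The obstruction behind Theorem \ref{thm Pott} is that real numbers cannot equidistribute on a Julia set which is not real.
It disappears in $\Qtr(i)$, where conjugates are free to lie anywhere in the plane.

For N\'eron--Tate heights, and hence for Latt\`es maps, Zhang \cite{Zhang} proved the Bogomolov property in all finite extensions of $\Qtr$, with no estimate for the gap.
Baker and Petsche \cite{BakerPetsche} gave explicit bounds for totally real points of elliptic curves.
For a general $f$, Baker \cite{Baker} bounded the number of points of very small height in a number field of degree $D$ by $O(D\log 2D)$; here the degree is taken over $\Q$.
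The analogue of the first question for abelian extensions is treated by Looper \cite{Looper} and by Ferraguti and Pagano \cite{FerragutiPagano}.
As far as we know, Problem \ref{prob} was open for general maps, even for the single field $\Qtr(i)$.

\subsection{Statement of the results}
Our main theorem deals with all extensions of $\Qtr$ of a given degree at once.
It is proved in Section \ref{section main}.

\begin{thm} \label{thm main}
Let $f\in\Qb(z)$ have degree at least $2$.
Suppose that, for some $\sigma\in G_\Q$, the set $J(\sigma f)$ is not contained in a circle.
Then there is $\kappa>0$, depending only on $f$, such that for every integer $D\geq 1$,
\[ \#\left\{\alpha\in\Qb \;:\; [\Qtr(\alpha):\Qtr]\leq D,\ \ \hh_f(\alpha)\leq (2D)^{-\kappa}\right\}\leq (2D)^{\kappa}. \]
In particular, $f$ has at most $(2D)^\kappa$ preperiodic points in $\Qb$ of degree at most $D$ over $\Qtr$.
\end{thm}

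\begin{rqu}
A power of $D$ is needed in both places.
The $n$-th preimages of the numbers $2\cos(2\pi/k)$, $k\geq 1$, form an infinite set of points of degree $O(d^n)$ over $\Qtr$ and of canonical height $O(d^{-n})$.
Also, $f^n$ has $d^n+O(1)$ distinct fixed points, each of degree $O(d^n)$.
We do not determine the best exponents, and our $\kappa$ is not explicit.
For a general $f$, we give no polynomial lower bound for the heights of the finitely many exceptional points.
\end{rqu}

The hypothesis of Theorem \ref{thm main} cannot be weakened.
This gives a complete answer to the first question of Problem \ref{prob}.

\begin{thm} \label{thm class}
Let $f\in\Qb(z)$ have degree at least $2$.
The following are equivalent.
\begin{enumerate}[(i)]
\item Some finite extension of $\Qtr$ fails to have the Bogomolov property for $\hh_f$.
\item Some finite extension of $\Qtr$ contains infinitely many preperiodic points of $f$.
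\item For every $\sigma\in G_\Q$, the set $J(\sigma f)$ is contained in a circle $C_\sigma$.
\item There is $T\in\mathrm{PGL}_2(\Qb)$ such that $J(\sigma(T^{-1}fT))\subset\PP^1(\R)$ for every $\sigma\in G_\Q$.
\end{enumerate}
\end{thm}

For example, $z^2+c$ satisfies these conditions exactly when $c=0$ or when all conjugates of $c$ lie in $(-\infty,-2]$.
For every other algebraic $c$, only finitely many preperiodic points of $z^2+c$ belong to CM-fields.

When the conditions hold, we can still locate the points of small height.
For $f=z^2$ and $L=\Qtr(i)$, the next statement goes back to Schinzel \cite{Schinzel}.

\begin{thm} \label{thm circle}
Suppose that $f$ satisfies condition (iii) of Theorem \ref{thm class}, and let $L/\Qtr$ be a finite extension.
There is $\varepsilon>0$ such that all but finitely many $\alpha\in \PP^1(L)$ with $\hh_f(\alpha)\leq\varepsilon$ satisfy $\sigma\alpha\in C_\sigma$ for every $\sigma\in G_\Q$.
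\end{thm}

The field $L$ has to be fixed here, because Salem numbers are quadratic over $\Qtr$ and can have arbitrarily small Weil height.
Theorems \ref{thm class} and \ref{thm circle} are proved in Section \ref{section class}.

On an elliptic curve, the group law removes the exceptional points of Theorem \ref{thm main}.
We obtain a quantitative form of Zhang's theorem in dimension one.

\begin{cor} \label{cor ell}
Let $E$ be an elliptic curve given by a Weierstrass equation over a number field $K$, with N\'eron--Tate height $\hh_E$.
There is $\kappa'>0$ such that every non-torsion point $P\in E(\Qb)$ satisfies
\[ \hh_E(P)\geq \big(2\,[\Qtr(P):\Qtr]\big)^{-\kappa'}. \]
\end{cor}

\begin{proof}
Define $f$ by $f(x(P))=x(2P)$.
Then $J(f)=\PP^1(\C)$ and $\hh_f(x(P))=2\hh_E(P)$.
Put $D=[K:\Q][\Qtr(P):\Qtr]$ and $N=\lfloor(2D)^\kappa\rfloor+1$.
The numbers $x(P),\dots,x(NP)$ are distinct and have degree at most $D$ over $\Qtr$.
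By Theorem \ref{thm main}, one of them has canonical height greater than $(2D)^{-\kappa}$.
Thus $2N^2\hh_E(P)>(2D)^{-\kappa}$.
\end{proof}

We now outline the proof of Theorem \ref{thm main}.
For each $\sigma$, the complex conjugate of $\sigma\alpha$ equals $\sigma\beta$ for one of the at most $D$ conjugates $\beta$ of $\alpha$ over $\Qtr$.
So the Galois orbits of the pairs $(\alpha,\beta)$ charge the real surface $\{(z,\bar z)\}$.
Passing to such pairs is modelled on the use of Weil restriction in the case of abelian varieties \cite{Zhang}.
In Section \ref{section pairs} we show that small pairs which concentrate in this way lie on a curve of degree polynomial in $D$.
Most conjugates of $\alpha$ in a fixed disc then lie exactly on a real algebraic curve of polynomial degree.
In Section \ref{section curves} we show that a fixed proportion of the equilibrium measure stays polynomially far from any such curve.
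Quantitative equidistribution concludes the proof.

\section{The equilibrium measure} \label{section prelim}
Fix $f\in\Qb(z)$ of degree $d\geq 2$ and a finite Galois extension $K/\Q$ containing its coefficients.
Write $\bar f$ for the complex conjugate of $f$, which is also defined over $K$.
We equip $G_K=\Gal(\Qb/K)$ with its Haar probability measure.
The open disc with centre $z$ and radius $r$ is $B(z,r)$, and $\Vert\cdot\Vert$ is the maximum norm.
The letter $C$ denotes positive constants that depend only on $f$ and on the choices fixed in this section, and that may change from line to line.

Choose coprime forms $U,V\in K[X,Y]$ of degree $d$ with $f=(U:V)$.
Let $(U_i,V_i)$ be the $i$-th iterate of $(U,V)$, so that $(U_0,V_0)=(X,Y)$.
The Green function $G(z)=\lim d^{-i}\log\Vert (U_i,V_i)(z,1)\Vert$ satisfies
\begin{equation} \label{eq green}
\big\vert \log\Vert (U_i,V_i)(z,1)\Vert-d^iG(z)\big\vert\leq C \qquad (z\in\C,\ i\geq 0).
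\end{equation}
It is subharmonic, and $\mu=\mu_f=\frac{1}{2\pi}\Delta G$ is the equilibrium measure of $f$.
This is a probability measure without atoms, with support $J(f)$.
If $f^n$ is injective on a Borel set $A$, then $\mu(f^n(A))=d^n\mu(A)$ \cite{FLM,Lyubich}.
Finally, $\mu$ has H\"older continuous potentials (see \cite{FRL}), so there is $\theta\in(0,1]$ such that
\begin{equation} \label{eq holder}
\mu(B(z,t))\leq Ct^\theta \qquad (z\in\C,\ t>0).
\end{equation}

We use two further results from the literature.

\begin{thm}[Favre--Rivera-Letelier \cite{FRL}] \label{thm FRL}
Let $S\subset\Qb$ be a non-empty finite $G_K$-stable set on which $\hh_f\leq\varepsilon$.
For every smooth function $\varphi:\PP^1(\C)\to\R$,
\[ \left\vert\frac{1}{\#S}\sum_{\alpha\in S}\varphi(\alpha)-\int\varphi\,d\mu\right\vert\leq C\Lip(\varphi)\left(\varepsilon+\frac{\log(2\#S)}{\#S}\right)^{1/2}, \]
where $\Lip(\varphi)$ is the Lipschitz constant for the spherical metric.
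\end{thm}

\begin{thm}[Bergweiler--Eremenko \cite{BE}] \label{thm BE}
Let $\Psi$ be a non-constant meromorphic function on $\C$.
If the preimage of some set of four points is contained in $\R$, then $\Psi(\R)$ is contained in a circle.
\end{thm}

The following consequence is known \cite{BE,EvS}.
We recall how it is derived.

\begin{lmm} \label{lmm smooth}
If a non-empty relatively open subset of $J(f)$ lies in a smooth one-dimensional submanifold of $\C$, then $J(f)$ lies in a circle.
\end{lmm}

\begin{proof}
The subset contains a repelling periodic point $p$, say of period $n$ and multiplier $\lambda$.
Let $\Psi$ be the Poincar\'e function at $p$.
It is meromorphic on $\C$, with $\Psi(0)=p$, $\Psi'(0)\neq 0$ and $\Psi(\lambda z)=f^n(\Psi(z))$.
The set $X=\Psi^{-1}(J(f))$ satisfies $\lambda X=X$, and $X\neq\{0\}$ because $J(f)$ is perfect.
Near $0$ it lies in a smooth curve, whose tangent at $0$ we may take to be $\R$.
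For $z\in X\setminus\{0\}$, the argument of $\lambda^{-k}z$ therefore tends to $0$ modulo $\pi$.
This forces $\lambda\in\R$ and then $z\in\R$.
By Theorem \ref{thm BE}, $\Psi(X)$ lies in a circle.
Since $\Psi$ omits at most two values, $\Psi(X)$ is dense in $J(f)$.
\end{proof}

\section{Small pairs that concentrate in a bidisc} \label{section pairs}
For a disc $B=B(z_0,r)$ with $0<r\leq 1/8$, write $B^*=B(\overline{z_0},r)$ for its mirror image and set
\[ w(B)=\mu(B(z_0,4r))+r^2. \]
The product measure $\mu_f\times\mu_{\bar f}$ gives mass at most $w(B)^2$ to $B\times B^*$.
The next proposition says that small pairs giving it much more mass lie on a curve of controlled degree.
It is a quantitative substitute for Yuan's equidistribution theorem \cite{Yuan} on $\PP^1\times\PP^1$.
The proof uses an interpolation determinant, in the manner of \cite{BombieriPila,Laurent}.

\begin{prop} \label{prop pairs}
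There is $C_0\geq 1$ with the following property.
Let $B$ be a disc of radius $r\leq 1/8$, and let $a\in(0,1]$ satisfy
\begin{equation} \label{eq hyp a}
\sqrt a\geq C_0\,w(B)\log(1/r).
\end{equation}
Let $\mathcal P(B,a)$ be the set of pairs $(x,y)\in\Qb^2$ such that $\hh_f(x)+\hh_{\bar f}(y)\leq a^{3/2}/C_0$ and such that $\{\sigma\in G_K : (\sigma x,\sigma y)\in B\times B^*\}$ has measure at least $a$.
Then some non-zero polynomial in $\Qb[x,y]$, of degree at most $dC_0a^{-2}$ in each variable, vanishes on $\mathcal P(B,a)$.
\end{prop}

We need a basis of polynomials adapted to $f$, of the kind used in \cite{Baker,BakerRumely}.
Let $j\geq 1$ and $m=d^j-1$.
Let $v_f(z)$ be the vector whose $m+1$ entries are
\[ \prod_{i=0}^{j-1}U_i(z,1)^{e_i}\,V_i(z,1)^{d-1-e_i},\qquad 0\leq e_0,\dots,e_{j-1}\leq d-1, \]
and put $v_{\bar f}(z)=\overline{v_f(\bar z)}$.
The height of a vector means its projective Weil height.

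\begin{lmm} \label{lmm basis}
The entries of $v_f$ form a basis of the polynomials of degree at most $m$.
For $x\in\Qb$ and $z\in\C$, we have
\[ h(v_f(x))\leq m\,\hh_f(x)+Cj \quad\text{and}\quad \big\vert\log\Vert v_f(z)\Vert-mG(z)\big\vert\leq Cj. \]
\end{lmm}

\begin{proof}
Since $U$ and $V$ are coprime, the ideal $(U,V)$ contains every form of degree at least $2d-1$.
By induction on $k$, the forms of degree $d-1+dk$ are spanned by the products $P\cdot Q(U,V)$, with $P$ and $Q$ forms of degrees $d-1$ and $k$.
Take $k=d^{j-1}-1$ and argue by induction on $j$.
We find that the $m+1$ entries of $v_f$ span the polynomials of degree at most $m$, so they form a basis.

For any absolute value, $\Vert v_f(z)\Vert=\prod_{i<j}\Vert(U_i,V_i)(z,1)\Vert^{d-1}$.
In particular, $h(v_f(x))=(d-1)\sum_{i<j}h(f^i(x))$.
The two estimates follow from $h\leq\hh_f+C$ and from \eqref{eq green}.
\end{proof}

\begin{lmm} \label{lmm osc}
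Let $B=B(z_0,r)$ with $r\leq 1/8$.
There is a holomorphic function $\phi$ on $B(z_0,4r)$ such that $\vert G-\mathrm{Re}\,\phi\vert\leq Cw(B)\log(1/r)$ on this disc.
\end{lmm}

\begin{proof}
Put $B'=B(z_0,4r)$ and $u(z)=\int_{B'}\log\vert z-\zeta\vert\,d\mu(\zeta)$.
The function $G-u$ is harmonic on $B'$, hence equal to $\mathrm{Re}\,\phi$ for some holomorphic $\phi$.
As $B'$ has diameter at most $1$, inequality \eqref{eq holder} gives, for $z\in B'$,
\[ \vert u(z)\vert=\int_0^1\mu(B'\cap B(z,t))\frac{dt}{t}\leq\int_0^{r^{2/\theta}}Ct^{\theta}\frac{dt}{t}+\int_{r^{2/\theta}}^1w(B)\frac{dt}{t}. \]
The right-hand side is at most $Cr^2+Cw(B)\log(1/r)$, and $r^2\leq w(B)$.
\end{proof}

Put $M=(m+1)^2$ and $v(x,y)=v_f(x)\otimes v_{\bar f}(y)$, a vector of length $M$.

\begin{lmm} \label{lmm det}
There is $C_1>0$ with the following property.
Let $B$ be a disc of radius $r\leq 1/8$, and put $b=C_1(m\,w(B)\log(1/r)+j)$.
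If $s$ of the points $P_1,\dots,P_M\in\C^2$ lie in $B\times B^*$, then
\[ \frac{\vert\det(v(P_1),\dots,v(P_M))\vert}{\Vert v(P_1)\Vert\cdots\Vert v(P_M)\Vert}\leq M!\,\exp\left(bs-\tfrac13 s^{3/2}\right). \]
\end{lmm}

\begin{proof}
Let $z_0$ be the centre of $B$ and let $\phi$ be as in Lemma \ref{lmm osc}.
The map
\[ \tilde v(x,y)=\exp\big(-m\phi(x)-m\overline{\phi(\bar y)}\big)\,v(x,y) \]
is holomorphic on $B(z_0,4r)\times B(\overline{z_0},4r)$.
By Lemmas \ref{lmm basis} and \ref{lmm osc}, it satisfies $e^{-b'}\leq\Vert\tilde v\Vert\leq e^{b'}$ there, with $b'=C(m\,w(B)\log(1/r)+j)$.
In the coordinates $\xi=(x-z_0,y-\overline{z_0})/(4r)$, Cauchy's inequalities give
\[ \tilde v=\sum_{\nu\in\Z_{\geq 0}^2}\tilde v_\nu\,\xi^\nu \quad\text{with}\quad \Vert\tilde v_\nu\Vert\leq e^{b'}. \]

Say that $P_1,\dots,P_s$ lie in $B\times B^*$, where $\Vert\xi\Vert\leq 1/4$.
Replacing $v(P_i)$ by $\tilde v(P_i)$ for $i\leq s$ does not change the quotient to be estimated.
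We expand these $s$ columns by multilinearity.
Only tuples $(\nu_1,\dots,\nu_s)$ of pairwise distinct indices contribute, so the quotient is at most
\[ M!\,e^{2b's}\sum_{\nu_1,\dots,\nu_s\ \mathrm{distinct}}4^{-\vert\nu_1\vert-\dots-\vert\nu_s\vert}, \]
where $\vert\nu\vert$ is the sum of the two coordinates of $\nu$.
At most $(k+1)^2$ indices satisfy $\vert\nu\vert\leq k$.
Distinct indices therefore satisfy
\[ \sum_{i=1}^s\vert\nu_i\vert\geq\sum_{i=1}^s(\sqrt i-1)\geq\tfrac23s^{3/2}-s. \]
Since $\sum_\nu2^{-\vert\nu\vert}=4$, the sum over tuples is at most $4^s\,2^{s-\frac23s^{3/2}}\leq\exp(3s-\frac13s^{3/2})$.
It remains to choose $C_1$ so that $b\geq 2b'+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop pairs}]
Let $C_0$ be large, and let $j$ be the least integer such that $m+1=d^j\geq C_0a^{-2}$.
Then $m\leq dC_0a^{-2}$ and
\begin{equation} \label{eq j}
\frac{j}{m+1}\leq C(m+1)^{-3/4}\leq CC_0^{-3/4}a^{3/2},
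\end{equation}
where $C$ does not depend on $C_0$.
Suppose that the required polynomial does not exist.
By Lemma \ref{lmm basis}, the vectors $v(P)$ with $P\in\mathcal P(B,a)$ then span $\Qb^M$.
Choose $P_1,\dots,P_M\in\mathcal P(B,a)$ with $\det(v(P_1),\dots,v(P_M))\neq 0$.

For $\sigma\in G_K$, let $s_\sigma$ be the number of $i$ such that $\sigma P_i\in B\times B^*$.
The mean $\bar s$ of $s_\sigma$ over $G_K$ is at least $aM$.
Put $\psi(s)=\frac13s^{3/2}-bs$, with $b$ as in Lemma \ref{lmm det}.

We consider the quotient of Lemma \ref{lmm det} at every place.
It is at most $1$ at the finite places and at most $M!$ at the infinite ones.
At the embeddings given by $\sigma\in G_K$, which make up a proportion $1/[K:\Q]$ of all complex embeddings, it is at most $M!\,e^{-\psi(s_\sigma)}$.
The product formula and Lemma \ref{lmm basis} thus yield
\begin{equation} \label{eq product}
\frac{1}{[K:\Q]}\int_{G_K}\psi(s_\sigma)\,d\sigma\leq\log M!+\sum_{i=1}^Mh(v(P_i))\leq M\left(\frac{m\,a^{3/2}}{C_0}+Cj\right).
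\end{equation}
By \eqref{eq hyp a} and \eqref{eq j}, we have $6b\leq(m+1)\sqrt a\leq\sqrt{\bar s}$ when $C_0$ is large.
As $\psi$ is convex, the integral in \eqref{eq product} is at least
\[ \psi(\bar s)\geq\tfrac16\bar s^{3/2}\geq\tfrac16a^{3/2}M(m+1). \]
Dividing \eqref{eq product} by $a^{3/2}M(m+1)$ and using \eqref{eq j}, we get
\[ \frac{1}{6[K:\Q]}\leq\frac{1}{C_0}+CC_0^{-3/4}. \]
This is false for $C_0$ large enough.
\end{proof}

\section{Real algebraic curves and the equilibrium measure} \label{section curves}
In this section we assume that $J(f)$ is not contained in a circle, and we prove the following.

\begin{prop} \label{prop curves}
There are $R,A,c_0>0$ such that, if $Z\subset\C=\R^2$ is the zero set of a non-zero real polynomial of degree at most $q$, with $q\geq 1$, then
\[ \mu\left\{z\in B(0,R) : \dist(z,Z)\geq(2q)^{-A}\right\}\geq c_0. \]
\end{prop}

We cut $Z$ into polynomially many nearly straight pieces, and show that $\mu$ loses a fixed share of its mass near each piece at a positive proportion of scales.
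This is an argument of porosity type.
Closely related decay properties of dynamical measures are studied in \cite{DFSU}.

\subsection{Inverse branches}
The first lemma is classical \cite{FLM,Lyubich}; we include the proof for the form we need.

\begin{lmm} \label{lmm branches}
There are a disc $W=B(z_0,\rho)$ with $z_0\in J(f)$ and a number $R>0$ with the following property.
For all large $n$, there is a set $\mathcal G_n$ of at least $d^n/2$ holomorphic maps $g:W\to B(0,R)$, with pairwise disjoint images, such that
\[ f^n\circ g=\mathrm{id}\quad\text{and}\quad C^{-n}\leq\vert g'(z_0)\vert\leq Cd^{-n/2}. \]
\end{lmm}

\begin{proof}
Choose $l$ with $2d^{1-l}\leq 1/10$.
Then choose $z_0\in J(f)\cap\C$ and $\rho$ so that $W'=B(z_0,2\rho)$ contains no critical value of $f^l$.
Let $a_n$ be the number of holomorphic inverse branches of $f^n$ on $W'$.
Their images are distinct components of $f^{-n}(W')$, and at most $2d-2$ of these contain a critical value of $f$.
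Hence $a_l=d^l$ and $a_{n+1}\geq d(a_n-2d+2)$, which gives $a_n\geq\frac9{10}d^n$ for $n\geq l$.

By disjointness, all but $d^n/10$ of the images have spherical area at most $Cd^{-n}$.
For such a branch $g$, the Cauchy--Schwarz inequality provides a circle $\vert z-z_0\vert=t$, with $\rho<t<2\rho$, whose image has spherical length at most $Cd^{-n/2}$.
The set $g(B(z_0,t))$ is bounded by this Jordan curve and has small area.
So $g(W)$ has spherical diameter at most $Cd^{-n/2}$ when $n$ is large.

Choose $R$ with $\mu\{\vert z\vert>R-1\}\leq\mu(W)/10$.
For large $n$, each of these sets $g(W)$ lies in $B(0,R)$ or avoids the closed disc of radius $R-1$.
Since $\mu(g(W))=d^{-n}\mu(W)$, the second case occurs at most $d^n/10$ times.
Let $\mathcal G_n$ consist of the remaining branches.
The upper bound for $\vert g'(z_0)\vert$ is Cauchy's inequality, and the lower bound holds because $f$ is Lipschitz on the sphere.
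\end{proof}

Put $Y=\{y\in J(f):\vert y-z_0\vert\leq\rho/2\}$, so that $\mu(Y)>0$.
For $\Lambda>0$, let $\mathcal U$ be the family of univalent maps $u:W\to\C$ with $u(z_0)=0$ and $\Lambda\leq\vert u'(z_0)\vert\leq2\Lambda$.
It is compact for locally uniform convergence.
By Koebe's theorems, we can fix first $\Lambda$ and then $\rho'\in(0,\rho/4)$ so that
\begin{equation} \label{eq koebe}
B(u(y),2)\subset u(W)\quad\text{and}\quad u(B(y,\rho'))\subset B(u(y),1/8)\qquad(u\in\mathcal U,\ y\in Y).
\end{equation}

\begin{lmm} \label{lmm compact}
There are $\delta,p\in(0,1)$ such that for all $u\in\mathcal U$, all $y\in Y$ and all lines $L\subset\C$,
\[ \mu\{z\in B(y,\rho'):\dist(u(z),L)>\delta\}\geq p. \]
\end{lmm}

\begin{proof}
Otherwise there are counterexamples $(u_i,y_i,L_i)$ with $\delta=p=1/i$.
The masses $\mu(B(y_i,\rho'))$ are bounded away from $0$, so the lines $L_i$ meet a fixed bounded set.
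Along a subsequence, $(u_i,y_i,L_i)$ converges to some $(u,y,L)$.
Suppose that $z\in J(f)\cap B(y,\rho'/2)$ satisfies $u(z)\notin L$.
Then a fixed neighbourhood of $z$, which has positive measure, lies in the set of the statement for all large $i$.
This is impossible.
Hence $J(f)\cap B(y,\rho'/2)$ lies in the smooth curve $u^{-1}(L)$, contrary to Lemma \ref{lmm smooth}.
\end{proof}

\subsection{Good squares}
For $t\in[0,1)^2$ and $k\geq 0$, partition the plane into the squares $t+2^{-k}(\nu+[0,1)^2)$, $\nu\in\Z^2$, which we call the squares of level $k$.
Let $Q_k(x)$ be the one containing $x$.
A square $Q$ of level $k$ is \emph{good} if for every line $L$,
\[ \mu\{z\in Q:\dist(z,L)>\delta2^{-k}\}\geq p\,\mu(Q). \]

\begin{lmm} \label{lmm good}
There is $\gamma>0$ with the following property.
For every large integer $H$, there are $t\in[0,1)^2$ and a Borel set $E\subset B(0,R)$ with $\mu(E)\geq\gamma$ such that, for each $x\in E$, at least $\gamma H$ of the squares $Q_0(x),\dots,Q_{H-1}(x)$ are good.
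\end{lmm}

\begin{proof}
For $g\in\mathcal G_n$, let $k=k(g)$ be the integer with $\Lambda\leq2^k\vert g'(z_0)\vert<2\Lambda$.
By Lemma \ref{lmm branches}, there are $n_0$ and $C_2$ such that $0\leq k<C_2n$ when $n\geq n_0$.
The map $2^k(g-g(z_0))$ belongs to $\mathcal U$.
Let $x=g(y)$ with $y\in Y$.
Since $g$ multiplies $\mu$-measures by $d^{-n}$, we deduce from \eqref{eq koebe} and Lemma \ref{lmm compact} that for every line $L$,
\begin{equation} \label{eq two sided}
\begin{aligned}
pd^{-n}&\leq\mu\{z\in B(x,2^{-k-3}):\dist(z,L)>\delta2^{-k}\}\\
&\leq\mu(B(x,2^{1-k}))\leq d^{-n}.
\end{aligned}
\end{equation}
This has two consequences.
First, the pair $(x,k)$ determines $n$ up to at most $C_3=1+\log(1/p)/\log d$ possibilities.
Second, as $Q_k(x)\subset B(x,2^{1-k})$, the square $Q_k(x)$ is good whenever it contains $B(x,2^{-k-3})$.
For $t$ uniformly distributed in $[0,1)^2$, this happens with probability $(3/4)^2>1/2$.

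Let $N_t(x)$ be the number of good squares among $Q_0(x),\dots,Q_{H-1}(x)$.
The set $X_n=\bigcup_{g\in\mathcal G_n}g(Y)$ lies in $B(0,R)$ and has measure at least $\mu(Y)/2$.
By the two consequences above,
\[ \int_{[0,1)^2}\int_{B(0,R)}N_t(x)\,d\mu(x)\,dt\geq\frac{1}{2C_3}\sum_{n_0\leq n\leq H/C_2}\mu(X_n)\geq2\gamma H \]
for a suitable $\gamma>0$ and all large $H$.
Choose $t$ for which the inner integral is at least $2\gamma H$.
Since $N_t\leq H$, the set $E=\{x\in B(0,R):N_t(x)\geq\gamma H\}$ has measure at least $\gamma$.
\end{proof}

Call a set $\Gamma\subset\C$ \emph{flat} if there is a direction making an angle at most $\delta/8$ with every chord of $\Gamma$.
Points and lines are flat.
Fix an integer $\ell$ with $2^{-\ell}\leq\delta/6$.

\begin{lmm} \label{lmm flat}
Let $H$, $t$ and $E$ be as in Lemma \ref{lmm good}, and put $\eta=2^{-H-\ell}$.
For every flat set $\Gamma$,
\[ \mu\{x\in E:\dist(x,\Gamma)<\eta\}\leq\ell\,(1-p)^{\gamma H/\ell}. \]
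\end{lmm}

\begin{proof}
Call a square \emph{close} if it contains a point at distance less than $\eta$ from $\Gamma$.
Let $Q$ be a close square of level $k<H$.
Choose $\zeta_0\in\Gamma$ within $\eta$ of $Q$, and let $L$ be the line through $\zeta_0$ in the direction attached to $\Gamma$.
A point $x$ of a close subsquare of $Q$ of level $k+\ell$ is within $3\cdot2^{-k-\ell}$ of some $\zeta\in\Gamma$ with $\vert\zeta-\zeta_0\vert\leq4\cdot2^{-k}$.
Hence
\[ \dist(x,L)\leq3\cdot2^{-k-\ell}+\frac{\delta}{8}\cdot4\cdot2^{-k}\leq\delta2^{-k}. \]
So if $Q$ is good, its close subsquares of level $k+\ell$ have total measure at most $(1-p)\mu(Q)$.

Fix $e\in\{0,\dots,\ell-1\}$.
For $k\equiv e\pmod\ell$, let $n_k(x)$ be the number of $i\in[0,k)$ such that $i\equiv e\pmod\ell$ and $Q_i(x)$ is good.
Put $\omega_k(x)=(1-p)^{-n_k(x)}$ if $Q_k(x)$ is close, and $\omega_k(x)=0$ otherwise.
Applying the previous paragraph on each square of level $k<H$, we get $\int\omega_{k+\ell}\,d\mu\leq\int\omega_k\,d\mu$.
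Thus $\int\omega_k\,d\mu\leq1$ for the least $k\geq H$ congruent to $e$.
By Markov's inequality, the points within $\eta$ of $\Gamma$ for which $n_k(x)\geq\gamma H/\ell$ form a set of measure at most $(1-p)^{\gamma H/\ell}$.
Every $x\in E$ satisfies this last inequality for at least one value of $e$.
\end{proof}

\begin{lmm} \label{lmm cut}
The zero set of a non-zero polynomial $P\in\R[x,y]$ of degree at most $q$ is a union of at most $Cq^3$ flat sets.
\end{lmm}

\begin{proof}
It is enough to treat an irreducible $P$.
Fix a finite set $\mathcal V$ of unit vectors cutting the unit circle into arcs of length at most $\delta/8$.
If $\partial_vP=0$ for some $v\in\mathcal V$, the zero set is a union of at most $q$ lines.
Otherwise $P^*=\prod_{v\in\mathcal V}\partial_vP$ is coprime to $P$, and B\'ezout's theorem shows that $\{P=P^*=0\}$ has at most $Cq^2$ points.

The set $\{P=0,\ P^*\neq0\}$ is a smooth curve.
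It is homeomorphic to the algebraic subset $\{P=0,\ sP^*=1\}$ of $\R^3$, so it has at most $Cq^3$ connected components by Milnor's bound \cite{Milnor}.
Along a component, the unit tangent vector avoids $\mathcal V$ and therefore stays in one of the arcs cut out by $\mathcal V$.
Chords are integrals of this vector, so each component is flat.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop curves}]
By Lemmas \ref{lmm flat} and \ref{lmm cut}, the points of $E$ within $2^{-H-\ell}$ of $Z$ have measure at most $Cq^3\ell(1-p)^{\gamma H/\ell}$.
This is at most $\gamma/2$ for a suitable large $H\leq C\log(2q)$.
The proposition follows with $c_0=\gamma/2$.
\end{proof}

\section{Proof of Theorem \ref{thm main}} \label{section main}
The extension $\Qtr/\Q$ is Galois, so $\alpha\mapsto\sigma\alpha$ preserves degrees over $\Qtr$.
After replacing $f$ by a conjugate, we may thus assume that $J(f)$ is not contained in a circle.
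Let $R,A,c_0$ be given by Proposition \ref{prop curves}, and put $\Omega=B(0,R+1)$.

\subsection{Choice of the parameters}
For $0<r\leq1/8$, let $\mathcal B_r$ be the set of discs of radius $r$ centred at the points of $r(\Z+i\Z)\cap B(0,R+2)$.
They cover $\Omega$, there are at most $Cr^{-2}$ of them, and the concentric discs of radius $4r$ have bounded overlap.
Hence
\[ \sum_{B\in\mathcal B_r}w(B)\leq C_4, \]
with $C_4\geq 1$ independent of $r$.
Put $\tau=c_0/(2C_4D)$.
By \eqref{eq holder}, we have $w(B)\leq Cr^\theta$.
So if we take $r=(\tau/C_5)^{2/\theta}$ with a large constant $C_5$, then $r\leq 1/8$ and
\[ C_0^2\,w(B)\log^2(1/r)\leq\tau\qquad(B\in\mathcal B_r). \]
This means that $a_B=\tau w(B)$ satisfies \eqref{eq hyp a}.
Note also that $\tau r^2\leq a_B\leq1$.

Let $F_B$ be the polynomial that Proposition \ref{prop pairs} attaches to $\mathcal P(B,a_B)$, and set
\[ Z=\Big\{z\in\C:\prod_{B\in\mathcal B_r}\vert F_B(z,\bar z)\vert^2=0\Big\}. \]
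The product is a real polynomial in $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$.
It is non-zero because $z$ and $\bar z$ are algebraically independent functions, and its degree is at most $q=Cr^{-2}(\tau r^2)^{-2}$.
Finally, put
\[ \eta=(2q)^{-A}\quad\text{and}\quad\varepsilon=\min\left\{\frac{(\tau r^2)^{3/2}}{2C_0},\ c_1\eta^2\right\}, \]
where $c_1>0$ is a small constant to be chosen below.
Both $\eta$ and $\varepsilon$ are at least $(2D)^{-C}$.

Let $\mathcal A$ be the set of $\alpha\in\Qb$ with $[\Qtr(\alpha):\Qtr]\leq D$ and $\hh_f(\alpha)\leq\varepsilon$.
It is $G_K$-stable, and it suffices to prove that $\#\mathcal A\leq(2D)^C$.

\subsection{Location of the conjugates}
\begin{lmm} \label{lmm location}
For every $\alpha\in\mathcal A$, the set of $\sigma\in G_K$ such that $\sigma\alpha\in\Omega\setminus Z$ has measure at most $c_0/2$.
\end{lmm}

\begin{proof}
For a conjugate $\beta$ of $\alpha$ over $\Qtr$ and a disc $B\in\mathcal B_r$, put
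\[ \Sigma(\beta,B)=\{\sigma\in G_K:\sigma\alpha\in B,\ \sigma\beta=\overline{\sigma\alpha}\}. \]
For any $\sigma$, the automorphism $x\mapsto\sigma^{-1}(\overline{\sigma x})$ of $\Qb$ is the identity on $\Qtr$.
Hence each $\sigma\in G_K$ with $\sigma\alpha\in\Omega$ belongs to some $\Sigma(\beta,B)$.

Suppose that $\Sigma(\beta,B)$ has measure at least $a_B$, and let $\sigma$ be one of its elements.
As $f$ and $\bar f$ are defined over $K$,
\[ \hh_{\bar f}(\beta)=\hh_{\bar f}(\sigma\beta)=\hh_{\bar f}(\overline{\sigma\alpha})=\hh_f(\alpha)\leq\frac{a_B^{3/2}}{2C_0}. \]
It follows that $(\alpha,\beta)\in\mathcal P(B,a_B)$.
This set is $G_K$-stable, so it also contains $(\sigma\alpha,\sigma\beta)=(\sigma\alpha,\overline{\sigma\alpha})$.
Therefore $F_B(\sigma\alpha,\overline{\sigma\alpha})=0$, and $\sigma\alpha\in Z$.

The set of the lemma is thus covered by those $\Sigma(\beta,B)$ whose measure is less than $a_B$.
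There are at most $D$ choices for $\beta$, so its measure is at most $D\tau\sum_Bw(B)\leq c_0/2$.
\end{proof}

\subsection{End of the proof}
Let $S\subset\mathcal A$ be finite, non-empty and $G_K$-stable.
By Lemma \ref{lmm location}, applied to each orbit, a proportion at most $c_0/2$ of $S$ lies in $\Omega\setminus Z$.
Choose a smooth function $\varphi$ with values in $[0,1]$ that vanishes outside $\Omega\setminus Z$, equals $1$ on $\{z\in B(0,R):\dist(z,Z)\geq\eta\}$, and satisfies $\Lip(\varphi)\leq C/\eta$.
Its mean over $S$ is at most $c_0/2$, whereas $\int\varphi\,d\mu\geq c_0$ by Proposition \ref{prop curves}.
Theorem \ref{thm FRL} now gives
\[ \frac{c_0^2}{4}\leq\frac{C}{\eta^2}\left(c_1\eta^2+\frac{\log(2\#S)}{\#S}\right), \]
where $C$ does not depend on $c_1$.
We choose $c_1$ with $Cc_1\leq c_0^2/8$ and obtain $\#S\leq C\eta^{-4}\leq(2D)^C$.
Since $\mathcal A$ is a union of finite $G_K$-orbits, the same bound holds for $\#\mathcal A$.
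\qed

\section{Proofs of Theorems \ref{thm class} and \ref{thm circle}} \label{section class}

\begin{proof}[Proof of Theorem \ref{thm class}]
Each of (i) and (ii) provides a sequence of distinct points, of bounded degree over $\Qtr$, whose canonical heights tend to $0$.
By Theorem \ref{thm main}, each of them implies (iii).

Assume (iii).
There are finitely many maps $\sigma f$, and each has finitely many non-repelling periodic points.
So we can find three distinct periodic points $\alpha_1,\alpha_2,\alpha_3$ of $f$ such that $\sigma\alpha_i$ is repelling for $\sigma f$, for all $i$ and all $\sigma\in G_\Q$.
In particular, $\sigma\alpha_i\in C_\sigma$.
Let $T\in\mathrm{PGL}_2(\Qb)$ send $0,1,\infty$ to $\alpha_1,\alpha_2,\alpha_3$.
A circle is determined by three of its points, so
\begin{equation} \label{eq T}
(\sigma T)(\PP^1(\R))=C_\sigma\qquad(\sigma\in G_\Q).
\end{equation}
This gives (iv).

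Assume (iv), and put $g=T^{-1}fT$.
By Theorem \ref{thm Pott}, the set $\PP^1(\Qtr)$ contains infinitely many preperiodic points of $g$, as well as points where $\hh_g$ is positive and arbitrarily small.
We have $\hh_f\circ T=\hh_g$, and $T$ maps $\PP^1(\Qtr)$ into $\PP^1(L)$, where $L$ is generated over $\Qtr$ by the coefficients of $T$.
Both (i) and (ii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm circle}]
Enlarging $L$ and using \eqref{eq T}, we may assume that $C_\sigma=\PP^1(\R)$ for all $\sigma$.
We may also assume that $L=K\Qtr$, where $K$ is a finite Galois extension of $\Q$ over which $f$ is defined.

If the theorem is false, there are distinct $\alpha_n\in L\setminus\Qtr$ with $\hh_f(\alpha_n)\to0$.
For $\sigma\in G_\Q$, let $c_\sigma$ be the automorphism $x\mapsto\sigma^{-1}(\overline{\sigma x})$ of $L$.
It is trivial on $\Qtr$, so it depends only on the coset $G_K\sigma$.
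Each $\alpha_n$ is moved by some $c_\sigma$.
After passing to a subsequence, there is $\sigma_0$ such that $\beta_n=\alpha_n-c_{\sigma_0}\alpha_n$ is non-zero for all $n$.
The heights $h(\beta_n)\leq2h(\alpha_n)+\log2$ are bounded.

For $\sigma\in G_K\sigma_0$, we have $\sigma\beta_n=2i\,\mathrm{Im}(\sigma\alpha_n)$.
By Theorem \ref{thm FRL}, applied to $\sigma_0f$, and by Northcott's theorem, the sets $G_K\sigma_0\alpha_n$ equidistribute towards $\mu_{\sigma_0f}$.
This measure is carried by $\R$, as it has no atom at $\infty$.
So for every $\delta\in(0,1)$ and all large $n$, we have $\vert\sigma\beta_n\vert\leq\delta$ on at least half of the coset $G_K\sigma_0$.
It follows that
\[ h(\beta_n)=h(1/\beta_n)\geq\frac{\log(1/\delta)}{2[K:\Q]}. \]
For $\delta$ small enough, this contradicts the boundedness of $h(\beta_n)$.
\end{proof}

\end{document}
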